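\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\Hv}{\mathbf{H}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}

\title{A Short Proof of the AoI Optimality of Framed Updating in MIMO Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the minimization of the summed average \emph{age of information} (AoI) in a noise-free MIMO broadcast channel with $K$ users, $M$ transmit antennas, $N$ antennas per user, and updates of $B$ symbols. Feng and Yang determined the optimum for two users, except when $N<B$ and $N<M<2N$, through a long analysis of the structure of optimal policies. We prove their theorem in full from a cut-set bound, a count of small ages, and one packing inequality for intervals. The argument applies directly to every linear policy. The first two steps also give the optimum for any number of single-antenna users. It is strictly smaller than the value stated by Feng and Yang when $K>M$, $M\nmid K$ and $B\geq 2$, and equal to it otherwise. For the remaining two-user systems, we recover their factor-two guarantee in a few lines.
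\end{abstract}

\section{Introduction}
A monitor that follows a remote source is only as current as the freshest update it has decoded. The age of information (AoI) measures this lag~\cite{KYG}. Minimizing it differs from maximizing throughput. For instance, it can pay to leave a free server idle~\cite{Sun}.

For broadcast networks that serve one user per slot, reference~\cite{Kadota} bounds the AoI from below by applying convexity to the times between deliveries. Updates of different sizes are studied in~\cite{Li,Zhao}, and reference~\cite{Zhao} extends the convexity bound to updates that occupy several slots.

Feng and Yang~\cite{FY} consider a MIMO broadcast channel, in which several users can be served at once. Their central result gives the exact optimum for two users in four regimes. The difficulty is that an update may end in the middle of a slot. Starting the next update in that slot saves capacity, but may make the update older on delivery. Their converse restricts the class of policies, cuts time into blocks and segments, tabulates the ages in each kind of segment, and treats nested transmissions by exchange arguments. It takes more than a dozen lemmas and six tables, and it is the only earlier proof that we know.

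Recently, Feng, Gong and Zhang~\cite{FGZ} have expressed the optimum for all parameters as the minimum cycle mean of a finite graph. They characterize the sets of deadlines that linear precoding can meet. They also give a general lower bound on the AoI, and bound the rate of minimum-duration deliveries by counting overlapping windows.\footnote{Our account of these last two results, in Section~6 of~\cite{FGZ}, follows the summary in the introduction of that paper. We claim no priority for consequences of those bounds, which may include the single-antenna lower bound below.}

This work makes three contributions.

First, we give a short proof of the two-user theorem of~\cite{FY}. Each decoded update earns a credit that depends only on its duration, and a lower bound on the AoI follows from an upper bound on the total credit. The key step is Lemma~\ref{lem:pack}, which limits the minimum-duration updates and the slower ones \emph{jointly}. It handles idling, interleaving and nesting in one induction, and it settles both nontrivial regimes together.

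Second, we correct the single-antenna theorem of~\cite{FY}. Its formula for $K>M$ is false in general, because staggered transmissions can beat synchronized ones. We give a counterexample and the exact value.

Finally, we shorten the proof of the factor-two guarantee of~\cite{FY} for the remaining two-user systems.

Several ingredients are borrowed. The two-user schemes, and the splitting of the regime $M\geq 2N$ into single-user problems, come from~\cite{FY}. Lemma~\ref{lem:cut} is a special case of \cite[Theorem~3.1]{FGZ} and parallels the classical interval condition for preemptive scheduling~\cite{Horn}. Lemma~\ref{lem:credit} is a supporting-line form of the convexity argument in~\cite{Kadota,Zhao}. Everything we use is proved below.

\emph{Notation:} $\Nb=\{1,2,\ldots\}$. The interval $[s:d]$ consists of the integers from $s$ to $d$, and its length is $d-s+1$. For an integer $x$, we put $g(x)=1+2+\cdots+x=x(x+1)/2$ if $x\geq 1$, and $g(x)=0$ otherwise.

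\section{Problem Formulation}
We work with the $(K,M,N,B)$ system of~\cite{FY}. A transmitter with $M$ antennas serves $K$ users with $N$ antennas each. At the start of every slot $t\geq 1$, source $k$ produces an update for user $k$, consisting of $B$ symbols from a finite field $\Fb$. The transmitter sends $\xv_t\in\Fb^M$, and user $k$ observes
\begin{align}
\yv_t^{(k)}=\Hv_t^{(k)}\xv_t\in\Fb^N .
\end{align}
The channel matrices are known at the start of the slot. Almost surely, every square submatrix of the stacked $KN\times M$ channel matrix is invertible.

A policy makes $\xv_t$ a linear function of the updates generated so far. The coefficients may depend on the current and past channel states and on random choices, but not on the update symbols. A user has \emph{decoded} an update once its observations determine that update. By linearity, the time at which this happens does not depend on the values of the symbols.

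Suppose update $u$ is generated in slot $s_u$ and first decoded by its user at the end of slot $d_u$. We call $[s_u:d_u]$ its \emph{window}, and $\ell_u=d_u-s_u+1$ its \emph{duration}. The AoI of user $k$ at the end of slot $t$ is $\delta_t^{(k)}=t-s_u+1$, where $u$ is the freshest update it has decoded from its source. Before the first decoding, $\delta_t^{(k)}=\delta_0^{(k)}+t$ for a fixed integer $\delta_0^{(k)}\geq 0$. Let
\begin{align}
\Delta^{(k)}=\limsup_{T\to\infty}\frac1T\,\Eb\Big[\sum_{t=1}^T\delta_t^{(k)}\Big],\qquad \Delta=\sum_{k=1}^K\Delta^{(k)},
\end{align}
and let $\Delta^*$ be the infimum of $\Delta$ over all policies.

As in~\cite{FY}, our schemes use zero-forcing. In any slot, the transmitter can hand $n_k$ chosen symbols to each user $k$, provided that
\begin{align}
n_k\leq N \ \text{ for all } k,\qquad \textstyle\sum_k n_k\leq M. \label{eq:zf}
\end{align}
To do so, it selects $n_k$ antennas at user $k$ and $\sum_k n_k$ transmit antennas, and inverts the corresponding square submatrix.

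\section{Main Results}
We number the theorems as in~\cite{FY}. Theorem~\ref{thm:two} is the main one. Theorems~\ref{thm:two} and~\ref{thm:approx} have the same content as in~\cite{FY}, whereas Theorem~\ref{thm:one} is a correction.

\begin{Theorem}\label{thm:one}
In a $(K,M,1,B)$ system, let $R=\min\{K,M\}$ and $r=KB\bmod R$. Then
\begin{align}
\Delta^*=K\Big(B+\frac{KB}{2R}-\frac12\Big)+\frac{r(R-r)}{2RB}. \label{eq:one}
\end{align}
In particular, $\Delta^*=\frac12K(3B-1)$ when $K\leq M$.
\end{Theorem}

For $K=pM+q$ with $p\in\Nb$ and $q\in[0:M-1]$, Theorem~1(ii) of~\cite{FY} states that the optimum is
\begin{align}
\tfrac12pM(pB+2B-1)+\tfrac12q(2pB+3B-1). \label{eq:old}
\end{align}
This fails for the $(3,2,1,2)$ system, where (\ref{eq:old}) equals $19/2$. Start one fresh update in every slot, address the three users in turn, and send each update over two consecutive slots. At most two users are served per slot, one symbol each, so (\ref{eq:zf}) holds. The AoI of each user cycles through $2,3,4$, and hence $\Delta=9$. Remark~\ref{rem:gap} determines exactly when (\ref{eq:old}) is correct.

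\begin{Theorem}\label{thm:two}
The optimum of a $(2,M,N,B)$ system is as follows.
\begin{itemize}
\item[(i)] If $N\geq B$ and $M\geq 2B$, then $\Delta^*=2$.
\item[(ii)] If $N\geq B$ and $B\leq M<2B$, then $\Delta^*=3$.
\item[(iii)] If $N\geq M$ and $M<B$, put $b=B/M$. Then $\Delta^*=4i+1+\frac{2i+1}{ij+1}$ for $j\geq 2$, and $\Delta^*=4i+3$ for $j=1$.
\item[(iv)] If $M\geq 2N$ and $N<B$, put $b=B/N$. Then $\Delta^*=3i+1+\frac{i+1}{ij+1}$.
\end{itemize}
In (iii) and (iv), $i=\lceil b\rceil-1$ and $j=\lfloor 1/(b-i)\rfloor$.
\end{Theorem}

Since $b>1$ and $0<b-i\leq 1$, we have $i,j\in\Nb$ and
\begin{align}
i+\frac1{j+1}<b\leq i+\frac1j . \label{eq:range}
\end{align}
Taking reciprocals gives the ranges of $M/B$ and $N/B$ listed in~\cite{FY}.

\begin{Theorem}\label{thm:approx}
Consider a $(2,M,N,B)$ system with $N<M<2N$ and $B=iN+j$, where $i\in\Nb$ and $j\in[0:N-1]$. Let $\Delta_{\mathsf{LB}}=2i+\lceil 2j/N\rceil$. Then $\Delta^*\geq\Delta_{\mathsf{LB}}$, and some policy has $\Delta\leq 2\Delta_{\mathsf{LB}}$.
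\end{Theorem}

Sections~\ref{sec:ach1} and~\ref{sec:ach2} give the schemes for the first two theorems, and Sections~\ref{sec:con1} and~\ref{sec:con2} give the converses. Section~\ref{sec:approx} proves Theorem~\ref{thm:approx}.

\section{Achievable Scheme for Theorem~\ref{thm:one}}\label{sec:ach1}
The schemes for Theorem~\ref{thm:one} and Theorem~\ref{thm:two}(iii)--(iv) share one pattern, so we compute its AoI once.

\begin{Definition}[Regular schedule]
Let $\kappa,\ell\in\Nb$ and $\tau\geq 1/\kappa$. A $(\kappa,\ell,\tau)$-schedule serves $\kappa$ users. For $n=0,1,\ldots$, its $n$-th update is generated in slot $s_n=\lfloor n\tau\rfloor+1$, belongs to user $(n\bmod\kappa)+1$, and has duration $\ell$.
\end{Definition}

\begin{Lemma}\label{lem:regular}
Let $m=\lceil\kappa\tau\rceil-1$. Under a $(\kappa,\ell,\tau)$-schedule, the summed average AoI of the $\kappa$ users is
\begin{align}
\Phi(\kappa,\ell,\tau):=\kappa(\ell+m)-g(m)/\tau . \label{eq:phi}
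\end{align}
\end{Lemma}
\begin{proof}
Consecutive deliveries to a user are $\lfloor\kappa\tau\rfloor$ or $\lceil\kappa\tau\rceil$ slots apart, hence $m$ or $m+1$ slots apart. From one delivery until just before the next, $\ell+m-\delta_t^{(k)}$ counts down from $m$ to either $1$ or $0$. Its sum is $g(m)$ in both cases. Each user has deliveries at rate $1/(\kappa\tau)$, so $\Delta^{(k)}=\ell+m-g(m)/(\kappa\tau)$.
\end{proof}

For $N=1$, take $\tau=B/R$, and send the $n$-th update one symbol per slot over $[s_n:s_n+B-1]$. Since $s_{n+R}=s_n+B$, the indices of the updates in progress in any slot lie among $R$ consecutive integers. There are thus at most $R\leq M$ of them, and their users are distinct because $R\leq K$. Hence (\ref{eq:zf}) holds, and we achieve $\Phi(K,B,B/R)$.

To evaluate it, substitute $m=K\tau-\theta$ into (\ref{eq:phi}), which gives
\begin{align}
\Phi(K,B,\tau)=K\Big(B+\frac{K\tau-1}{2}\Big)+\frac{\theta(1-\theta)}{2\tau}.
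\end{align}
Here $\theta=r/R$ if $r>0$, and $\theta=1$ if $r=0$. This is (\ref{eq:one}).

\section{Achievable Schemes for Theorem~\ref{thm:two}}\label{sec:ach2}
\subsection{Cases (i) and (ii)}
In case (i), deliver both fresh updates in every slot, so that $\Delta=2$. In case (ii), deliver one fresh update per slot to the two users in turn, so that $\Delta=3$.

\subsection{Cases (iii) and (iv)}
We use the framed schemes of~\cite{FY}. In case (iii), the two users form one \emph{group} of size $\kappa=2$, which is given $R=M$ symbols per slot. In case (iv), each user is a group of size $\kappa=1$ and is given $R=N$ symbols per slot. In both cases (\ref{eq:zf}) holds and $b=B/R$. Put $\tau=i+1/j$.

\begin{Definition}[Framed updating]
Cut time into frames of $ij+1$ slots. Number the $R(ij+1)$ symbol positions that a group has in a frame chronologically. For $a\in[0:j-1]$, positions $aB+1,\ldots,(a+1)B$ carry an update generated in slot $ai+1$ of the frame. Successive updates go to the users of the group in turn.
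\end{Definition}

By (\ref{eq:range}), $aiR\leq aB$ and
\begin{align*}
(a+1)iR<(a+1)B\leq\big((a+1)i+1\big)R .
\end{align*}
So these positions begin no earlier than slot $ai+1$ of the frame, and end in slot $(a+1)i+1$. The scheme is therefore causal, and every duration is $i+1$. Counting from zero across frames, the $n$-th update is generated in slot $ni+\lfloor n/j\rfloor+1=\lfloor n\tau\rfloor+1$. Thus each group follows a $(\kappa,i+1,\tau)$-schedule.

Using $i/\tau=1-1/(ij+1)$ in Lemma~\ref{lem:regular}, we obtain
\begin{align}
\begin{array}{l|c|l}
 & m & \Phi(\kappa,i+1,\tau)\\ \hline
\kappa=2,\ j\geq 2 & 2i & 4i+1+\frac{2i+1}{ij+1}\\[2pt]
\kappa=2,\ j=1 & 2i+1 & 4i+3\\[2pt]
\kappa=1 & i & \frac12\big(3i+1+\frac{i+1}{ij+1}\big)
\end{array} \label{eq:values}
\end{align}
The first two rows are the values in case (iii). Twice the last row is the value in case (iv).

\section{Converse of Theorem~\ref{thm:one}}\label{sec:con1}
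Fix any policy, together with a realization of the channel and of the policy's random choices. The next two lemmas hold for every $(K,M,N,B)$ system.

\begin{Lemma}\label{lem:cut}
If an interval of length $L$ contains the windows of $n$ decoded updates, then $nB\leq ML$. If these updates all belong to one user, then also $nB\leq NL$.
\end{Lemma}
\begin{proof}
Let the interval be $[s:d]$, and set all other updates to zero. Then $\xv_t=0$ for $t<s$. The $nB$ free symbols are decoded by slot $d$, so they are determined by $(\xv_s,\ldots,\xv_d)\in\Fb^{ML}$. If they all belong to user $k$, they are determined by $(\yv^{(k)}_s,\ldots,\yv^{(k)}_d)\in\Fb^{NL}$. Comparing dimensions gives both claims.
\end{proof}

The second lemma reduces a converse to a bound on the total \emph{credit} of the decoded updates.

\begin{Lemma}\label{lem:credit}
Let $\Sc$ be a set of $\kappa$ users, and let $\Uc_T$ be the set of their updates decoded by the end of slot $T$. Given $\ell\in\Nb$ and $\tau\geq1/\kappa$, put $m=\lceil\kappa\tau\rceil-1$ and $c=\ell+m$. Suppose that
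\begin{align}
\sum_{u\in\Uc_T}g(c-\ell_u)\leq\frac{g(m)}{\tau}\,T \label{eq:credit}
\end{align}
for every $T$ and every realization. Then $\sum_{k\in\Sc}\Delta^{(k)}\geq\Phi(\kappa,\ell,\tau)$.
\end{Lemma}
\begin{proof}
While $u$ is the freshest decoded update of user $k$, the ages $\delta_t^{(k)}$ are distinct integers, each at least $\ell_u$. So these slots contribute at most $g(c-\ell_u)$ to $\sum_{t\leq T}(c-\delta_t^{(k)})$. Likewise, the slots before the user's first decoding contribute at most $g(c)$. By (\ref{eq:credit}),
\begin{align*}
\sum_{k\in\Sc}\sum_{t=1}^T\delta_t^{(k)}\geq\kappa cT-\frac{g(m)}{\tau}\,T-\kappa g(c).
\end{align*}
Take expectations, divide by $T$, and let $T\to\infty$. The claim follows because a sum of upper limits is at least the upper limit of the sum.
\end{proof}

Now let $N=1$, and take $\kappa=K$, $\ell=B$ and $\tau=B/R$ with $R=\min\{K,M\}$. By Lemma~\ref{lem:cut}, every duration is at least $B$, so every credit $g(c-\ell_u)$ is at most $g(m)$. The same lemma gives $|\Uc_T|B\leq\min\{M,K\}T$, that is, $|\Uc_T|\leq T/\tau$. Hence (\ref{eq:credit}) holds, and $\Delta\geq\Phi(K,B,B/R)$. This proves Theorem~\ref{thm:one}.

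\begin{remark}\label{rem:gap}
For $K=pM+q\geq M$, expanding (\ref{eq:old}) shows that it exceeds (\ref{eq:one}) by
\begin{align*}
\frac{B^2q(M-q)-r(M-r)}{2MB},\qquad r=qB\bmod M .
\end{align*}
This vanishes if $q=0$ or $B=1$. Otherwise it is positive. That is clear for $r=0$. For $r>0$, the numbers $r$ and $M-r$ are the least positive residues of $Bq$ and $B(M-q)$ modulo $M$. So $r\leq Bq$ and $M-r\leq B(M-q)$, and the two are not both equalities because $M<BM$.
\end{remark}

\section{Converse of Theorem~\ref{thm:two}}\label{sec:con2}
Case (i) holds because every age is at least $1$. In case (ii), two ages equal to $1$ in a slot $t\geq 2$ would require two updates with window $[t:t]$. Lemma~\ref{lem:cut} excludes this since $M<2B$, so the ages sum to at least $3$.

Cases (iii) and (iv) rest on the following fact about intervals. It says that each interval uses up $i$ slots, and that each shortest one uses up a further $1/j$.

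\begin{Lemma}[Packing]\label{lem:pack}
Let $i,j\in\Nb$ and $b>i+\frac1{j+1}$. Consider a family of $n$ nonempty integer intervals, repetitions allowed, such that
\begin{itemize}
\item[(a)] any interval of length $L$ contains at most $L/b$ members;
\item[(b)] every member has length less than $3b$.
\end{itemize}
Call a member \emph{fast} if its length is $i+1$, and let $f$ be the number of fast members. If all members lie in $[1:T]$, then
\begin{align}
T\geq in+\lceil f/j\rceil . \label{eq:pack}
\end{align}
\end{Lemma}
\begin{proof}
We use induction on $f$. Put $h=\lceil f/j\rceil$, and assume $n\geq1$, as the case $n=0$ is trivial. By (a), the integer $T-in$ exceeds $n/(j+1)$. So (\ref{eq:pack}) holds whenever
\begin{align}
n\geq(h-1)(j+1). \label{eq:many}
\end{align}
This settles $h\leq 1$. Let $h\geq 2$, and note that $f\geq(h-1)j+1$.

No two fast members coincide, by (a) and $i+1<2b$. List them from left to right as $I_0,\ldots,I_{f-1}$, and \emph{mark} the $h-2$ members $I_{aj}$ with $a\in[1:h-2]$.

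Suppose first that every marked member is contained in another member. These containing members are not fast. They are also distinct, because by (a) a member that contains two others has length at least $3b$, contrary to (b). Hence $n\geq f+h-2$, which gives (\ref{eq:many}).

Otherwise, some marked member $I_{aj}=[s:d]$ is contained in no other member. Then every member lies in $[1:d]$ or in $[s:T]$. Let these two intervals contain $n_1$ and $n_2$ members. We have $n_1+n_2\geq n+1$, since $I_{aj}$ lies in both. The two subfamilies satisfy (a) and (b). They have $aj+1$ and $f-aj$ fast members, and both numbers are less than $f$. The induction hypothesis, applied after a shift for the second subfamily, gives
\begin{align*}
d\geq in_1+a+1,\qquad T-s+1\geq in_2+h-a .
\end{align*}
Adding these and using $d-s+1=i+1$, we get $T+i+1\geq i(n+1)+h+1$. This is (\ref{eq:pack}).
\end{proof}

We now finish cases (iii) and (iv) together. Let $\Sc$ be a group as in Section~\ref{sec:ach2}, namely both users in case (iii) and either single user in case (iv). Apply Lemma~\ref{lem:credit} with $\ell=i+1$ and $\tau=i+1/j$, so that $c=i+1+m$ with $m$ as in (\ref{eq:values}). It remains to verify (\ref{eq:credit}).

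Discard the updates in $\Uc_T$ of duration greater than $i+m$, since their credit is zero. Say that $n$ updates remain, of which $f$ have duration $i+1$. Their windows satisfy (a) by Lemma~\ref{lem:cut}. They also satisfy (b). Indeed, $i+m\leq 3i<3b$ unless $\kappa=2$ and $j=1$, and in that case $i+m=3i+1<3b$ by (\ref{eq:range}). Lemma~\ref{lem:pack} therefore gives
\begin{align}
\tau f+i(n-f)=in+f/j\leq T. \label{eq:budget}
\end{align}

By (a), every duration is at least $b>i$. So $f$ updates have credit $g(m)$, and the other $n-f$ have credit at most $g(m-1)$. Since $0\leq m-1\leq 2i\leq 2ij$,
\begin{align*}
\frac{g(m-1)}{g(m)}=\frac{m-1}{m+1}\leq\frac{2ij}{2ij+2}=\frac{i}{\tau}.
\end{align*}
Combining this with (\ref{eq:budget}), we obtain
\begin{align*}
\sum_{u\in\Uc_T}g(c-\ell_u)\leq\frac{g(m)}{\tau}\big(\tau f+i(n-f)\big)\leq\frac{g(m)}{\tau}\,T .
\end{align*}
This is (\ref{eq:credit}). Each group thus has summed average AoI at least $\Phi(\kappa,i+1,\tau)$, the value achieved in Section~\ref{sec:ach2}. The proof of Theorem~\ref{thm:two} is complete.

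\section{Proof of Theorem~\ref{thm:approx}}\label{sec:approx}
Put $L=\Delta_{\mathsf{LB}}=\lceil 2B/N\rceil$. By Lemma~\ref{lem:cut}, every duration is at least $B/N$, and hence so is every age in a slot $t\geq B/N$. The two ages then have an integer sum of at least $2B/N$, so $\Delta^*\geq L$.

For the upper bound, send at most $N$ symbols per slot in total, in frames of $L$ slots. Give the first $B$ of the $NL\geq 2B$ positions in a frame to user~1 and the last $B$ to user~2. Each of these runs carries the update generated in its first slot, and spans $\lceil B/N\rceil=\lceil L/2\rceil$ slots. Each user is updated every $L$ slots, so its average AoI is $\lceil L/2\rceil+(L-1)/2\leq L$. Hence $\Delta\leq 2L$.

\section{Conclusions and Discussions}
In this paper, we derived the two-user optimum of~\cite{FY} without describing the structure of an optimal policy, and we corrected the optimum for single-antenna users. The converses use the channel only through Lemma~\ref{lem:cut}. For two users, an update long enough to contain two others earns no credit, and this is what makes the packing argument short. With three or more multi-antenna users, such updates can earn credit, so a stronger packing inequality would be needed. We have not obtained a closed form for two users with $N<B$ and $N<M<2N$, where the optimum can be computed by the method of~\cite{FGZ}.

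\end{document}
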